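\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Kr}{\mathscr{K}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\Wr}{\mathscr{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}

\begin{document}
\title[Eigenvalue asymptotics on sparse graphs: a short proof]{A short proof of the form bounds and eigenvalue asymptotics on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Bonnefont, Gol\'enia and Keller showed that a graph is sparse exactly when its Schr\"odinger operator is comparable, as a form, to the vertex degree plus the potential. This determines the form domain and controls the eigenvalues. We give a short proof of their theorem. The isoperimetric computation at its core is replaced by the inequality $2rs\le\eps r^2+s^2/\eps$, applied on each edge with $s$ the smaller of the two values of the test function. All estimates are linear, no cases have to be distinguished, and the constants improve.
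\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of a graph is the difference $\Delta=\deg-A$ of the vertex degree and the adjacency matrix. When $A$ is small compared with $\deg$, the spectral theory of $\Delta$ reduces to that of a multiplication operator. Isoperimetric inequalities are the classical source of such comparisons, see \cite{Do,Fu,KL}. Gol\'enia \cite{Go} treated trees by means of a Hardy inequality. Bonnefont, Gol\'enia and Keller \cite{BGK} then found the exact geometric condition, which is a weak form of sparseness. Their theorem is extended to magnetic forms and $p$-energies in \cite{BGKLM}, and a textbook account is \cite[Chapter~10]{KLW}.

The difficult step is to pass from sparseness to a form bound. In \cite[Lemma~2.7]{BGK} this is done by splitting into two cases, applying the co-area formula and the Cauchy--Schwarz inequality, solving a quadratic inequality and estimating its discriminant.\footnote{Statement numbers from \cite{BGK} refer to its arXiv version.} The proof in \cite{BGKLM} has the same pattern, with H\"older's inequality. One may also shift the potential and quote Cheeger's inequality, but this only moves the computation into the proof of that inequality.

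Here we estimate $A$ directly. On each edge we apply the weighted arithmetic--geometric mean inequality, with the large weight on the endpoint where the test function is smaller. What remains is a sum of minima over the edges, and sparseness bounds this sum in one line. This is Lemma~\ref{l:key}, and it does all the work described above. The Cheeger inequality is not used, and comes out as a corollary.

Both ingredients are known. Weighting edges along a \emph{fixed} orientation is the idea behind the spectral radius bound of Hayes \cite{Ha}, see also \cite{DM}, and behind the treatment of trees in \cite{Go}. Estimating a sum of minima through level sets is the argument Charikar \cite{Ch} used for densest subgraphs, and it is the counterpart for interior edges of the co-area formula. Our contribution is to combine the two by letting the test function orient the edges, which we have not found in the literature. The other steps are those of \cite{BGK}. They become shorter when written in terms of $A$, and we prove them in full.

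We fix notation. Throughout, $\Gr=(\Vr,\Er)$ is a locally finite simple graph with a countably infinite vertex set $\Vr$ and a set $\Er$ of unoriented edges. (On a finite graph the inequalities below hold with the same proofs, and there are no asymptotics to discuss.) For finite $\Wr\subseteq\Vr$, let $\Er_\Wr$ be the set of edges with both endpoints in $\Wr$ and $\partial\Wr$ the set of edges with exactly one. With $g(\Wr):=\sum_{x\in\Wr}g(x)$, we have
\begin{equation}\label{e:count}
\deg(\Wr)=2|\Er_\Wr|+|\partial\Wr|.
\end{equation}
On the space $\Cc_c(\Vr)\subseteq\ell^2(\Vr)$ of finitely supported complex functions, put
\[
Af(x):=\sum_{y\sim x}f(y),\qquad \Delta:=\deg-A,
\]
where real functions on $\Vr$ act by multiplication. An inequality $S\le T$ between operators always means $\langle f,Sf\rangle\le\langle f,Tf\rangle$ for all $f\in\Cc_c(\Vr)$. If $\Delta+q$ is bounded below on $\Cc_c(\Vr)$, the same symbol denotes its Friedrichs extension. We write $g\to\infty$ if $\{x\in\Vr\mid g(x)\le t\}$ is finite for every $t\in\R$. If $T$ is bounded below and has purely discrete spectrum, its eigenvalues, repeated according to multiplicity, are $\lm_0(T)\le\lm_1(T)\le\cdots$.

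\begin{defi}
For $k\ge0$, the graph $\Gr$ is \emph{$k$-sparse} if $2|\Er_\Wr|\le k|\Wr|$ for every finite $\Wr\subseteq\Vr$.
\end{defi}

For such graphs the result takes the following form.

\begin{thm}[{\cite[Theorem~1.1]{BGK}}]\label{t:sparse}
Let $\Gr$ be $k$-sparse and $q:\Vr\to[0,\infty)$.
\begin{itemize}
\item[(a)] For every $\eps\in(0,1]$,
\[
(1-\eps)(\deg+q)-\frac k2\Big(\frac1\eps-\eps\Big)\le\Delta+q\le(1+\eps)(\deg+q)+\frac k2\Big(\frac1\eps-\eps\Big).
\]
\item[(b)] $\Dc((\Delta+q)^{1/2})=\Dc((\deg+q)^{1/2})$.
\item[(c)] The spectrum of $\Delta+q$ is purely discrete if and only if $\deg+q\to\infty$, and then $\lm_n(\Delta+q)/\lm_n(\deg+q)\to1$ as $n\to\infty$.
\end{itemize}
\end{thm}

Section~\ref{s:form} states and proves the general theorem of \cite{BGK}, with Theorem~\ref{t:sparse} as a special case. Section~\ref{s:almost} deduces the asymptotics for almost sparse graphs. In Section~\ref{s:iso} we recover the Cheeger inequality and test the constants on trees. The two standard facts from operator theory that we need are in the appendix.

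\section{Sparseness and the form domain}\label{s:form}

We begin with the admissible potentials. Let $\al\in(0,1)$ and $q_\pm:=\max(\pm q,0)$. A function $q:\Vr\to\R$ belongs to $\Kr_\al$ if, for some $C_\al\ge0$,
\begin{equation}\label{e:K}
q_-\le\al(\Delta+q_+)+C_\al .
\end{equation}
Since $\Delta\ge0$, this gives $\Delta+q\ge-C_\al$. Looking at diagonal entries, we also get $\deg+q\ge-C_\al$. So both operators are bounded below and have $\Cc_c(\Vr)$ as a form core. In \cite{BGK} the operator $\Delta+q$ is defined as a form sum. That is the same operator, because $\Delta+q_+$ is essentially selfadjoint on $\Cc_c(\Vr)$ by \cite[Theorem~6]{KL1}, and so $\Cc_c(\Vr)$ is a form core of the form sum by \cite[Theorem~X.17]{RS}.

\begin{defi}
For $a,k\ge0$, the pair $(\Gr,q)$ is \emph{$(a,k)$-sparse} if every finite $\Wr\subseteq\Vr$ satisfies
\[
2|\Er_\Wr|\le k|\Wr|+a\big(|\partial\Wr|+q_+(\Wr)\big).
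\]
\end{defi}

\begin{thm}[{\cite[Theorem~2.2]{BGK}}]\label{t:form}
For $\al\in(0,1)$ and $q\in\Kr_\al$, the following are equivalent.
\begin{itemize}
\item[(i)] $(\Gr,q)$ is $(a,k)$-sparse for some $a,k\ge0$.
\item[(ii)] For some $\tilde a\in(0,1)$ and $\tilde k\ge0$,
\[
(1-\tilde a)(\deg+q)-\tilde k\le\Delta+q\le(1+\tilde a)(\deg+q)+\tilde k.
\]
\item[(iii)] For some $\tilde a\in(0,1)$ and $\tilde k\ge0$,
\[
(1-\tilde a)(\deg+q)-\tilde k\le\Delta+q.
\]
\item[(iv)] $\Dc(|\Delta+q|^{1/2})=\Dc(|\deg+q|^{1/2})$.
\end{itemize}
Under these conditions, the spectrum of $\Delta+q$ is purely discrete if and only if $\deg+q\to\infty$, and then every $\tilde a$ as in \emph{(ii)} or \emph{(iii)} satisfies
\[
1-\tilde a\le\liminf_{n\to\infty}\frac{\lm_n(\Delta+q)}{\lm_n(\deg+q)}
\le\limsup_{n\to\infty}\frac{\lm_n(\Delta+q)}{\lm_n(\deg+q)}\le1+\tilde a.
\]
\end{thm}

\begin{rem}
The spectral statement does require (i)--(iv). On the disjoint union of the complete graphs $K_n$, $n\ge1$, we have $\deg\to\infty$, while $\Delta$ has an infinite dimensional kernel.
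\end{rem}

The proof rests on one lemma.

\begin{lemma}\label{l:key}
Suppose that $\rho:\Vr\to\R$ satisfies $2|\Er_\Wr|\le\rho(\Wr)$ for every finite $\Wr\subseteq\Vr$. Then, for every $\eps\in(0,1]$,
\[
\pm A\le\eps\deg+\frac12\Big(\frac1\eps-\eps\Big)\rho .
\]
\end{lemma}

\begin{proof}
For $r\ge s\ge0$ we have $2rs\le\eps r^2+s^2/\eps=\eps(r^2+s^2)+(1/\eps-\eps)s^2$. Let $f\in\Cc_c(\Vr)$. Apply this on each edge to the two values of $|f|$ and sum:
\[
|\langle f,Af\rangle|\le\eps\langle f,\deg f\rangle+\Big(\frac1\eps-\eps\Big)\sum_{\{x,y\}\in\Er}\min\big(|f(x)|^2,|f(y)|^2\big).
\]
For $t\ge0$, an edge lies inside the finite set $\Wr_t:=\{x\mid|f(x)|^2>t\}$ exactly when $t$ is less than the corresponding minimum. Hence the last sum equals
\[
\int_0^\infty|\Er_{\Wr_t}|\,dt\le\frac12\int_0^\infty\rho(\Wr_t)\,dt=\frac12\langle f,\rho f\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:form}]
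As $\Delta=\deg-A$, the inequality in (iii) reads
\begin{equation}\label{e:A}
A\le\tilde a(\deg+q)+\tilde k,
\end{equation}
and (ii) asks for this bound on both $A$ and $-A$.

\smallskip
(i)$\Rightarrow$(iii). By \eqref{e:count}, $(a,k)$-sparseness is the hypothesis of Lemma~\ref{l:key} with $\rho=(a(\deg+q_+)+k)/(1+a)$. Since $\deg\le\deg+q_+$, the lemma gives
\begin{equation}\label{e:plus}
A\le a_\eps(\deg+q_+)+k_\eps,
\end{equation}
where
\[
a_\eps:=\eps+\frac{a}{2(1+a)}\Big(\frac1\eps-\eps\Big),\qquad
k_\eps:=\frac{k}{2(1+a)}\Big(\frac1\eps-\eps\Big).
\]
As $1-a_\eps=(1-\eps)\big(1-\frac{a}{1+a}\cdot\frac{1+\eps}{2\eps}\big)$, we can fix $\eps<1$ close to $1$ with $0<a_\eps<1$. To bring in $q_-$, write \eqref{e:K} as $\al A\le\al(\deg+q_+)-q_-+C_\al$. Adding $a_\eps$ times this to $1-\al$ times \eqref{e:plus} yields
\begin{equation}\label{e:full}
(1-\al+\al a_\eps)A\le a_\eps(\deg+q)+(1-\al)k_\eps+a_\eps C_\al .
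\end{equation}
This is \eqref{e:A} with $\tilde a=a_\eps/(1-\al+\al a_\eps)\in(0,1)$.

\smallskip
(iii)$\Rightarrow$(i). Test \eqref{e:A} on the indicator function of $\Wr$. By \eqref{e:count} and $q\le q_+$,
\[
2|\Er_\Wr|\le\tilde a\big(2|\Er_\Wr|+|\partial\Wr|+q_+(\Wr)\big)+\tilde k|\Wr|.
\]
So (i) holds with $a=\tilde a/(1-\tilde a)$ and $k=\tilde k/(1-\tilde a)$.

\smallskip
(iii)$\Rightarrow$(ii). We have $-\langle f,Af\rangle\le\langle|f|,A|f|\rangle$, and the form on the right of \eqref{e:A} takes the same value at $f$ and $|f|$. So \eqref{e:A} also holds for $-A$, with the same constants.

\smallskip
(ii)$\Rightarrow$(iv)$\Rightarrow$(iii). By Lemma~\ref{l:domain}, the two bounds in (ii) give the two inclusions in (iv). By the same lemma, (iv) gives $c(\deg+q)-c'\le\Delta+q$ for some $c>0$ and $c'\ge0$. Since $\deg+q$ is bounded below, we can make $c<1$ by enlarging $c'$.

\smallskip
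Finally, by (ii), the min-max values $\mu_n$ of Theorem~\ref{t:minmax} satisfy
\[
(1-\tilde a)\mu_n(\deg+q)-\tilde k\le\mu_n(\Delta+q)\le(1+\tilde a)\mu_n(\deg+q)+\tilde k .
\]
Thus one of the two operators has purely discrete spectrum if and only if the other does. For the multiplication operator this means $\deg+q\to\infty$. In that case $\mu_n=\lm_n$ for both operators, and we divide by $\lm_n(\deg+q)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Part (a) is Lemma~\ref{l:key} with $\rho=k$, together with $q\ge0$. Hence Theorem~\ref{t:form} applies with every $\tilde a\in(0,1)$, which gives (b) and (c).
\end{proof}

\begin{rem}
Nothing is lost in the constants. Let $q\ge0$ and $a>0$. Then \eqref{e:plus} is already \eqref{e:A}, and $\eps_0:=\sqrt{a/(2+a)}$ gives
\[
\tilde a=\frac{\sqrt{2a+a^2}}{1+a},\qquad\tilde k=\frac{k}{(1+a)\sqrt{2a+a^2}}.
\]
In \cite[Lemma~2.7]{BGK} one has the larger value $\tilde a=\sqrt{\lm^2+2a+a^2}/(1+a)$, with $\lm=\min(1/2,a)$, and some $\tilde k\ge k_\lm$. The choice $\eps=\max(\lm,\eps_0)$ is at least as good in both constants. Indeed, $k_\eps\le k_\lm$, and
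\[
(1+a)^2a_\eps^2=2a+a^2+\tfrac14\big((2+a)\eps-a/\eps\big)^2,
\]
where the last bracket vanishes for $\eps=\eps_0$ and lies in $[0,2\lm]$ for $\eps=\lm\ge\eps_0$. For $q\in\Kr_\al$, the passage from \eqref{e:plus} to \eqref{e:full} changes the constants exactly as \cite[Lemma~A.3]{BGK} does.
\end{rem}

\section{Almost sparse graphs and eigenvalue asymptotics}\label{s:almost}

The ratio of the eigenvalues tends to $1$ as soon as $\tilde a$ can be taken arbitrarily small. The matching geometric notion from \cite{BGK} is the following.

\begin{defi}
The pair $(\Gr,q)$ is \emph{almost sparse} if for every $a>0$ it is $(a,k)$-sparse for some $k\ge0$.
\end{defi}

The next result is \cite[Theorem~3.2]{BGK}, where it is stated for potentials lying in every $\Kr_\al$. A single $\al$ is enough.

\begin{thm}\label{t:almost}
For $\al\in(0,1)$ and $q\in\Kr_\al$, the following are equivalent.
\begin{itemize}
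\item[(i)] $(\Gr,q)$ is almost sparse.
\item[(ii)] For every $\tilde a\in(0,1)$, the bounds of Theorem~\ref{t:form}~\emph{(ii)} hold for some $\tilde k\ge0$.
\item[(iii)] For every $\tilde a\in(0,1)$, the bound of Theorem~\ref{t:form}~\emph{(iii)} holds for some $\tilde k\ge0$.
\end{itemize}
Under these conditions, $\Delta+q$ and $\deg+q$ have the same form domain. The spectrum of $\Delta+q$ is purely discrete if and only if $\deg+q\to\infty$, and then $\lm_n(\Delta+q)/\lm_n(\deg+q)\to1$.
\end{thm}

\begin{proof}
Assume (i) and take $a=\eps^2$ with $\eps$ small. Then $a_\eps\le3\eps/2$, so \eqref{e:full} gives \eqref{e:A} with $\tilde a\le3\eps/(2(1-\al))$. As $\deg+q$ is bounded below, $\tilde a$ may be increased at the cost of increasing $\tilde k$. This proves (iii). The rest follows from Theorem~\ref{t:form} and its proof, in which (iii)$\Rightarrow$(ii) keeps the constants and (iii)$\Rightarrow$(i) gives $a=\tilde a/(1-\tilde a)$.
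\end{proof}

\section{Isoperimetric estimates and examples}\label{s:iso}

Lemma~\ref{l:key} also contains the Cheeger inequality in its strong form, compare \cite{Fu,KL}.

\begin{cor}\label{c:cheeger}
Let $q\ge0$ and $h\in[0,1]$. If $|\partial\Wr|+q(\Wr)\ge h\,(\deg+q)(\Wr)$ for every finite $\Wr\subseteq\Vr$, then
\[
\big(1-\sqrt{1-h^2}\big)(\deg+q)\le\Delta+q\le\big(1+\sqrt{1-h^2}\big)(\deg+q).
\]
\end{cor}

\begin{proof}
By \eqref{e:count}, Lemma~\ref{l:key} applies with $\rho=(1-h)(\deg+q)$. It gives
\[
\pm A\le\tfrac12\big((1+h)\eps+(1-h)/\eps\big)(\deg+q).
\]
Take $\eps=\sqrt{(1-h)/(1+h)}$ if $h<1$, and let $\eps\to0$ if $h=1$.
\end{proof}

\begin{rem}
If $\Gr$ is $k$-sparse with $\deg\le D$ and $0<k\le D$, then Lemma~\ref{l:key} with $\rho=k$ and $\eps=\sqrt{k/(2D-k)}$ gives $\|A\|\le\sqrt{k(2D-k)}$. This is the bound of Hayes \cite{Ha}. Trees are $2$-sparse, so on the $D$-regular tree we get $\|A\|\le2\sqrt{D-1}$, which is the exact value \cite{Ke}. Thus the lemma is sharp on regular trees.
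\end{rem}

\appendix
\section{Two facts from operator theory}

Let $S$ and $T$ be selfadjoint operators on $\ell^2(\Vr)$ that are bounded below. Assume that $\Cc_c(\Vr)$ lies in the domain of each and is a form core for each. The first fact is standard, compare \cite[Theorem~A.1]{BGK}.

\begin{lemma}\label{l:domain}
We have $\Dc(|T|^{1/2})\subseteq\Dc(|S|^{1/2})$ if and only if $cS-c'\le T$ for some $c>0$ and $c'\ge0$.
\end{lemma}

\begin{proof}
Adding constants, we may assume $S,T\ge1$. The form domains are then Hilbert spaces under the norms $\|S^{1/2}f\|$ and $\|T^{1/2}f\|$, and both norms dominate $\|f\|$. If the inequality holds, then $cS\le(1+c')T$. A sequence in $\Cc_c(\Vr)$ that converges to $f$ in the $T$-norm is therefore Cauchy in the $S$-norm, and its limit there is again $f$. This gives the inclusion. Conversely, the inclusion map is closed, since both norms dominate $\|f\|$. By the closed graph theorem it is bounded, that is, $S\le MT$ for some $M>0$.
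\end{proof}

The second is the min-max principle, see \cite[Section~4.5]{Da}.

\begin{thm}\label{t:minmax}
For $n\ge0$, let
\[
\mu_n(T):=\inf_{\substack{F\subseteq\Cc_c(\Vr)\\ \dim F=n+1}}\ \max_{\substack{f\in F\\ \|f\|=1}}\langle f,Tf\rangle,
\]
where $F$ runs over linear subspaces. Then $T$ has purely discrete spectrum if and only if $\mu_n(T)\to\infty$, and in that case $\mu_n(T)=\lm_n(T)$ for all $n$.
\end{thm}

\end{document}
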